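\documentclass[11pt,letterpaper]{article}
\usepackage[hmargin=0.97in,vmargin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath}
\usepackage[lined,boxed,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\qed\par\vskip 4mm\par}

\title{Non-Preemptive Coordination Mechanisms for Unrelated Machines:\\ Equilibria, Efficiency, and Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study selfish scheduling on $m$ unrelated machines when each machine must run the jobs that choose it one after the other, with no preemption and no idle time. Running short jobs first guarantees that pure Nash equilibria exist, but their makespan can be $\Omega(m)$ times the optimum. Running efficient jobs first brings this ratio down to $O(\log m)$, but then equilibria may fail to exist. Is there a non-preemptive coordination mechanism that is efficient and also induces potential games? The question was posed by Caragiannis.

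We show that there is. We approximate the game in which efficient jobs go first by a member of a class of potential games that we call clock games. The result is a deterministic, local, non-preemptive mechanism with price of anarchy $O(\log^2 m)$, under which $n$ jobs reach an equilibrium from any state within $n$ rounds of best responses. In this mechanism, the relative order of two jobs may depend on the other jobs on the machine. We also determine the cost of forbidding this. Among the mechanisms that rank jobs in a fixed order by load, inefficiency, and ID, and that induce potential games, the best price of anarchy is $\Theta(\sqrt{m\log m})$.

As far as we know, no bound of $o(m)$ was previously available for a deterministic non-preemptive mechanism that guarantees equilibria. Our approach carries to scheduling policies an idea that Caragiannis, Fanelli, Gravin, and Skopalik introduced for weighted congestion games: a game without a potential can be replaced by a nearby game that has one.
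\end{abstract}

\newpage
\section{Introduction}\label{sec:intro}
When the users of a system choose their own servers, the designer cannot dictate an assignment. She can still decide how each server treats the users that come to it. Such local rules, called a coordination mechanism \cite{CKN09}, define a game among the users. We would like the equilibria of this game to be nearly optimal. We would also like equilibria to exist and selfish behavior to lead to them, since a guarantee about equilibria says nothing about an instance that has none.

For the makespan of unrelated machines, the known mechanisms that achieve both goals interrupt jobs or leave machines idle on purpose. Many tasks cannot be interrupted, and an operator may be unwilling to keep a machine idle while customers wait. In this paper, we show that neither device is needed. A polylogarithmic price of anarchy and fast convergence can be obtained together by choosing only the order of the jobs.

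\medskip\noindent{\bf Problem statement and related work.}
There are $n$ jobs and $m$ machines. Each job has a load (processing time) on each machine and selects a machine so as to minimize her completion time. Each machine schedules its jobs using information about these jobs only. The price of anarchy is the worst ratio between the maximum completion time at a pure Nash equilibrium and the optimal makespan. Following \cite{C13}, we call a policy non-preemptive if it runs the jobs in some order, without interruptions or delays.

Immorlica et al.\ \cite{ILMS09} showed that the non-preemptive policy {\sf ShortestFirst} induces potential games, whose equilibria are the outputs of a greedy algorithm of Ibarra and Kim \cite{IK77}. Its price of anarchy is $\Theta(m)$ \cite{ILMS09,AFJMS15}. Azar, Jain, and Mirrokni \cite{AJM08} proposed to order the jobs by their {\em inefficiency}, which is the load of a job on the machine divided by her minimum load over all machines. This policy, known as {\sf AJM-1}, has price of anarchy $O(\log m)$. The bound is optimal among {\em ordering} policies, in which the relative order of two jobs does not depend on the presence of others (see the journal version \cite{AFJMS15}). However, the games induced by {\sf AJM-1} may have no pure Nash equilibrium. The same happens for {\sf LongestFirst} \cite{CDT11} and for general machine-dependent priority lists \cite{RST21}.

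Later work restored equilibria by giving up non-preemptiveness. The mechanism {\sf AJM-2} \cite{AJM08} reserves a share of each machine for each of $O(\log m)$ inefficiency classes; it induces potential games with price of anarchy $O(\log^2 m)$. Caragiannis \cite{C13} improved this to $O(\log m)$ using delays, and obtained $O(\log m/\log\log m)$ with a mechanism that does not induce potential games. Caragiannis and Fanelli \cite{CF19} achieved a potential, a logarithmic price of anarchy, and a constant price of stability for jobs without IDs, again using delays. Abed and Huang \cite{AH12} proved a lower bound of $\Omega(\log m/\log\log m)$ for a broad class of preemptive mechanisms. For the weighted sum of completion times, Cole et al.\ \cite{CCGMO11} restore equilibria by preemption or by randomization.

Thus, the deterministic non-preemptive mechanisms known so far either have price of anarchy $\Omega(m)$ or may have no equilibrium. In the concluding section of \cite{C13}, Caragiannis asks whether some non-preemptive mechanism is efficient and induces potential games. To our knowledge, the question has remained open.

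\medskip\noindent{\bf Our contribution.}
We answer the question affirmatively. Our mechanism, {\sf Rotate}, is deterministic, local, and non-preemptive. It induces potential games, reaches an equilibrium within $n$ rounds of best responses, and has price of anarchy $O(\log^2 m)$. It uses job IDs only to break ties. Table \ref{tab:results} compares it with earlier non-preemptive mechanisms.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Mechanism & Price of anarchy & Potential game & Ordering policy\\\hline
{\sf ShortestFirst} \cite{ILMS09,AFJMS15} & $\Theta(m)$ & yes & yes\\
{\sf AJM-1} \cite{AJM08,AFJMS15} & $\Theta(\log m)$ & no & yes\\\hline
{\sf Discount} (Theorem \ref{thm:ordering}) & $\Theta(\sqrt{m\log m})$ & yes & yes\\
{\sf Rotate} (Theorem \ref{thm:main}) & $O(\log^2 m)$ & yes & no\\\hline
\end{tabular}
\caption{Deterministic non-preemptive mechanisms.}\label{tab:results}
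\end{table}

Our starting point is an idea of Caragiannis, Fanelli, Gravin, and Skopalik \cite{CFGS15}. Weighted congestion games have no potential in general. They replace such a game by a $\Psi$-game, which has a potential and approximates the original game well enough for guarantees to transfer. We do the same for the game of {\sf AJM-1}. In \cite{CFGS15}, the approximation alters the numerical costs. A non-preemptive machine can only permute its jobs, so we alter the priorities instead.

To this end, we introduce {\em clock games}. Every job measures time by her own increasing function, and a free machine starts the job whose clock would show the smallest value at her completion. These games have a potential for every choice of clocks. Now let the clock of each job lag behind real time by $R$ times her minimum load. Then every job of inefficiency at most $R$ precedes every job of inefficiency greater than $R$. So, a clock game can reproduce all the comparisons of {\sf AJM-1} that cross one given threshold. In {\sf Rotate}, the lag varies with time, so that the threshold rotates through the powers of two. The phases of the rotation grow geometrically, and hence the machines need no estimate of the optimal makespan.

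With a single fixed threshold we get an ordering policy, {\sf Discount}, with price of anarchy $O(\sqrt{m\log m})$. We prove that this is optimal among the ordering policies that induce potential games and look only at the load, the inefficiency, and the ID of a job. This class allows different orders on different machines. The lower bound shows that the lack of a potential for {\sf AJM-1} cannot be repaired within the class.

Several ingredients have precedents. Inefficiency thresholds go back to Davis and Jaffe \cite{DJ81}. The closest earlier mechanism is {\sf AJM-2}, which also gives separate time to the inefficiency classes; it keeps them apart by preemption and idle time. Our analysis tracks the total minimum load of the unfinished jobs, as does that of {\sf AJM-1} \cite{AJM08}. The lexicographic potential extends the one of {\sf ShortestFirst} \cite{ILMS09} (see \cite{HKM13} for such potentials in general). A Ramsey-type argument was used for a different lower bound in \cite{AH12}.

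\medskip\noindent{\bf Roadmap.}
Section \ref{sec:prelim} fixes the model. Clock games are studied in Section \ref{sec:clock}. Section \ref{sec:mech} contains the mechanism and its analysis, and Section \ref{sec:open} lists open problems. The proofs that are not in the main text are in Appendices \ref{app:clock} and \ref{app:mech}. The tight bound for ordering policies is proved in Appendix \ref{app:ordering}.

\section{Definitions and preliminaries}\label{sec:prelim}
An {\em instance} has $m\geq 2$ machines and $n$ jobs. The jobs have distinct positive integers as IDs, and we identify each job with her ID. Job $i$ has {\em load} $w_{ij}\in(0,\infty]$ on machine $j$. Her {\em minimum load} $\mu_i=\min_j w_{ij}$ is finite, and her {\em inefficiency} on machine $j$ is $\rho_{ij}=w_{ij}/\mu_i$. The {\em mass} of a set of jobs is the sum of their minimum loads.

The strategies of a job are the machines on which her load is finite. A {\em state} $S$ specifies one strategy per job, and $S_j$ is the set of jobs on machine $j$. The {\em makespan} of $S$ is $\max_j\sum_{i\in S_j}w_{ij}$. Throughout, $O$ is a state of minimum makespan and $T$ is its makespan. The mass of all jobs is at most $mT$. More generally, for every $R>0$,
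\begin{equation}\label{eq:inefficient}
\mbox{the jobs whose inefficiency in $O$ exceeds $R$ have mass at most $mT/R$,}
\end{equation}
because their total load in $O$ is at most $mT$.

A deterministic {\em non-preemptive policy} for machine $j$ arranges the jobs of $S_j$ in a sequence and runs them back to back, starting at time $0$. It is {\em local} if the sequence depends only on the IDs and the load vectors of these jobs. It is an {\em ordering policy} if, in addition, any two jobs appear in the same relative order in all sets that contain both. A {\em mechanism} consists of one policy per machine. The cost $c_i(S)$ of job $i$ is her completion time, so the maximum cost equals the makespan. The {\em decision times} of a machine are time $0$ and the completion times of its jobs.

A {\em move} is a change of strategy by one job that strictly decreases her cost, and a {\em best response} is a move that minimizes this cost. A state in which no job has a move is a (pure Nash) {\em equilibrium}. A game is a {\em potential game} if some function on its states strictly decreases with every move; equivalently, there is no cycle of moves. Every potential game has an equilibrium. A {\em round} is a sequence of turns, at least one per job, in which the job whose turn it is plays a best response if she has a move. The {\em price of anarchy} of a mechanism is the supremum, over all instances with $m$ machines and all their equilibria, of the makespan divided by $T$.

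\section{Clock games}\label{sec:clock}
This section introduces the potential games with which we will approximate {\sf AJM-1}. Pairs of numbers are always compared lexicographically.

\begin{dfn}
A {\em clock} for job $i$ is a strictly increasing function $f_i:(0,\infty)\to\mathbb{R}$ that depends only on the ID and the load vector of $i$. The {\em bid} of job $i$ on machine $j$ at time $t$ is the pair $(f_i(t+w_{ij}),i)$. In a {\em clock mechanism}, at each of its decision times, each machine starts the waiting job with the smallest bid. The induced game is a {\em clock game}.
\end{dfn}

Clock mechanisms are deterministic, local, and non-preemptive. The clocks $f_i(t)=t$ give {\sf ShortestFirst}. It is essential that a job uses the same clock on all machines. The {\em label} of job $i$ in state $S$ is $(f_i(c_i(S)),i)$, that is, the bid with which she was started. Labels are distinct, and a job decreases her cost exactly when she decreases her label.

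\medskip\noindent{\bf Properties of clock games.}
The first claim says that the arrival or departure of a job affects only jobs with larger labels.

\begin{claim}\label{claim:insert}
On every machine, the labels increase in the order of execution. Moreover, let $A$ be a set of jobs, let $i\notin A$, and suppose that $i$ has label $\lambda$ when machine $j$ schedules $A\cup\{i\}$. Then the schedules of $A$ and $A\cup\{i\}$ on $j$ coincide until $i$ starts. In both schedules, the jobs of $A$ that are completed by that time have labels smaller than $\lambda$, and the other jobs of $A$ have labels larger than $\lambda$.
\end{claim}

\begin{theorem}\label{thm:potential}
Every clock game is a potential game. Specifically, the vector of labels, sorted in increasing order, decreases lexicographically with every move.
\end{theorem}

Best responses also converge quickly.

\begin{theorem}\label{thm:rounds}
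In a clock game with $n$ jobs, any $n$ rounds lead from any state to an equilibrium.
\end{theorem}

\noindent{\bf Equilibria and residual mass.}
We will use the equilibrium condition in the following form. If a job completes late, then she is outbid on every machine that could have served her earlier.

\begin{lemma}\label{lem:outbid}
Let $S$ be an equilibrium of a clock game, $i$ a job, and $t$ a decision time of a machine $j$ with $t+w_{ij}<c_i(S)$. Then machine $j$ starts a job $k$ at time $t$, and $f_k(t+w_{kj})\leq f_i(t+w_{ij})$.
\end{lemma}

Given a state $S$, the {\em residual mass} at time $x\geq 0$ is
$$M(x)=\sum_{i:\,c_i(S)>x}\mu_i.$$
This is a non-increasing function with $M(0)\leq mT$. By the next lemma, it suffices to find an early time at which the residual mass is small.

\begin{lemma}\label{lem:residual}
The makespan of an equilibrium of a clock game is at most $x+M(x)$, for every $x\geq 0$.
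\end{lemma}

\section{The mechanism}\label{sec:mech}
We now define {\sf Rotate} (see Algorithm \ref{alg:rotate}). Let $\ell=\lceil\log_2 m\rceil+1$. For each integer $s$, positive or not, we call the interval $[2^s,2^{s+1}]$ an {\em epoch}. Each epoch is divided into $\ell$ {\em cycles} of equal length, and each cycle into $\ell$ {\em phases} of equal length. The phases of a cycle have the {\em thresholds} $1,2,4,\ldots,2^{\ell-1}$, in this order. The largest threshold is at least $m$.

For a time $y$ in a phase $[a,b]$ with threshold $R$, we define the {\em lag} and the clock of job $i$ by
$$\beta_i(y)=\min\left\{R\mu_i,\ \frac{y-a}{2},\ \frac{b-y}{2}\right\}\qquad\mbox{and}\qquad f_i(y)=y-\beta_i(y).$$
The lag is non-negative, vanishes at the endpoints of every phase, and is $1/2$-Lipschitz within each phase. Hence it is well defined and $1/2$-Lipschitz on $(0,\infty)$. It follows that $f_i$ is strictly increasing, and so {\sf Rotate} is a clock mechanism.

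\begin{algorithm}[ht]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{The number $m$, and the set $A$ of jobs on machine $j$ with their values $w_{ij}$ and $\mu_i$}
\Output{A non-preemptive schedule of $A$ without idle time}
$t\leftarrow 0$\;
\While{$A\neq\emptyset$}{
  \ForEach{$i\in A$}{
    $y\leftarrow t+w_{ij}$\;
    let $[a,b]$ be a phase that contains $y$, and let $R$ be its threshold\;
    $v_i\leftarrow y-\min\{R\mu_i,(y-a)/2,(b-y)/2\}$\;
  }
  let $k$ be the job of $A$ with the smallest pair $(v_k,k)$\;
  run job $k$ from time $t$ to time $t+w_{kj}$\;
  $t\leftarrow t+w_{kj}$; $A\leftarrow A\setminus\{k\}$\;
}
\caption{The policy of machine $j$ under {\sf Rotate}.}\label{alg:rotate}
\end{algorithm}

Away from the endpoints of a phase, the machine favors the jobs whose inefficiency is at most the current threshold. If it has no such job, it runs another one. The lags fade out near the endpoints, and this is what allows the threshold to change while the clocks remain increasing. Our main statement is the following.

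\begin{theorem}\label{thm:main}
{\sf Rotate} is a deterministic, local, non-preemptive mechanism. It induces potential games in which any $n$ rounds lead to an equilibrium, and its price of anarchy is at most $36(\lceil\log_2 m\rceil+1)^2+2$.
\end{theorem}

The potential and the convergence bound are given by Theorems \ref{thm:potential} and \ref{thm:rounds}. We bound the price of anarchy in three steps. First, we make precise the sense in which {\sf Rotate} approximates {\sf AJM-1}. Next, we show that a machine completes a large mass of jobs in a phase whenever a suitable job remains unfinished. Finally, we show that the residual mass is roughly halved in each cycle.

\begin{claim}\label{claim:approx}
Let $[a,b]$ be a phase with threshold $R$, let $\rho_{ij}\leq R$, and let $t\in[a+w_{ij},b-3w_{ij}]$. Every job $k$ with $f_k(t+w_{kj})\leq f_i(t+w_{ij})$ satisfies $\rho_{kj}\leq R$ and $t+w_{kj}\leq b$.
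\end{claim}

Under {\sf AJM-1}, job $i$ can be overtaken only by jobs that are at least as efficient as she is. By Claim \ref{claim:approx}, the same holds up to a factor of $2$ in the interior of the phases with $R/2<\rho_{ij}\leq R$.

In the next two lemmas, $S$ is an equilibrium of the game induced by {\sf Rotate} and $M$ is its residual mass. A phase is {\em long} if its length is at least $9T$.

\begin{lemma}\label{lem:phase}
Let $[a,b]$ be a long phase with threshold $R$. Suppose that job $i$ and machine $j$ satisfy $c_i(S)>b$, $w_{ij}\leq T$, and $\rho_{ij}\leq R$. Then the jobs that machine $j$ completes during $(a,b]$ have mass at least $2T/R$.
\end{lemma}

\begin{proof}
Every decision time $t\leq b-T$ of machine $j$ satisfies $t+w_{ij}\leq b<c_i(S)$. By Lemma \ref{lem:outbid}, the machine starts a job $k$ at time $t$, and
\begin{equation}\label{eq:outbid}
f_k(t+w_{kj})\leq f_i(t+w_{ij}).
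\end{equation}
In particular, the machine is busy throughout $[0,b-T]$.

We first show that no long job can block the phase. Let $k$ be the job that starts at a time $t_0<a+T$ and completes at a time $t_1\geq a+T$. We have
$$a+\frac{t_1-a}{2}\ \leq\ f_k(t_1)\ \leq\ f_i(t_0+w_{ij})\ \leq\ t_0+w_{ij}\ <\ a+2T.$$
The first inequality holds because $\beta_k(a)=0$ and $\beta_k$ is $1/2$-Lipschitz. The second is (\ref{eq:outbid}), and the third holds because lags are non-negative. Hence $t_1<a+4T$.

Now consider the jobs that start during $[t_1,b-3T]$. They cover this interval, so their total load is at least $b-a-7T\geq 2T$. Their starting times lie in $[a+w_{ij},b-3w_{ij}]$. By (\ref{eq:outbid}) and Claim \ref{claim:approx}, each of them completes by time $b$ and has inefficiency at most $R$. Their mass is therefore at least $2T/R$.
\end{proof}

\begin{lemma}\label{lem:cycle}
If the phases of the cycle $[x,y]$ are long, then $M(y)-T\leq (M(x)-T)/2$.
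\end{lemma}

\begin{proof}
For each threshold $R$, say that a job is of {\em class} $R$ if her inefficiency in $O$ lies in $(R/2,R]$. Let $M_R(z)$ be the mass of the jobs of class $R$ that complete after time $z$ in $S$.

Let $[a,b]$ be the phase of the cycle with threshold $R$. Let $J$ be the set of machines $j$ such that $O_j$ contains a job $i$ of class $R$ with $c_i(S)>b$. The jobs of class $R$ in $O_j$ have total load at most $T$ on $j$, and hence mass at most $2T/R$. Thus $M_R(b)\leq 2T|J|/R$. Lemma \ref{lem:phase} applies to every machine of $J$, and so
$$M(a)-M(b)\ \geq\ \frac{2T|J|}{R}\ \geq\ M_R(b)\ \geq\ M_R(y).$$
A job that belongs to no class has inefficiency greater than $m$ in $O$. By (\ref{eq:inefficient}), these jobs have mass at most $T$. Summing over the phases of the cycle, we get
$$M(x)-M(y)\ \geq\ \sum_R M_R(y)\ \geq\ M(y)-T,$$
which rearranges to the statement.
\end{proof}

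\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $s$ be the smallest integer with $2^s\geq 9\ell^2T$, so that $2^{s+1}<36\ell^2T$. The phases of the epoch $[2^s,2^{s+1}]$ have length $2^s/\ell^2$ and are long. Applying Lemma \ref{lem:cycle} to the $\ell$ cycles of this epoch, we obtain
$$M(2^{s+1})-T\ \leq\ 2^{-\ell}\,(M(2^s)-T)\ \leq\ 2^{-\ell}mT\ \leq\ T.$$
By Lemma \ref{lem:residual}, the makespan of $S$ is at most $2^{s+1}+M(2^{s+1})\leq(36\ell^2+2)T$.\qed

\medskip
A different choice of clocks based on the same information could save at most one logarithmic factor.

\begin{claim}\label{claim:log}
If the clock of each job depends only on her ID and her minimum load, then the clock mechanism has price of anarchy at least $\lfloor\log_2 m\rfloor$.
\end{claim}

\section{Conclusions and open problems}\label{sec:open}
Neither preemption nor idle time is needed for a potential and a polylogarithmic price of anarchy. Appendix \ref{app:ordering} complements this result: ordering policies based on the same information as {\sf Rotate} can achieve $\Theta(\sqrt{m\log m})$ together with a potential, and no better.

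Two gaps remain. First, we do not know whether a deterministic non-preemptive mechanism that induces potential games can have price of anarchy $O(\log m)$. The extra factor in our bound arises because all machines use the same threshold at any given time. Second, our lower bound for ordering policies does not cover those that inspect the entire load vector of a job, or those that guarantee equilibria without a potential. It would also be interesting to see whether clock games can approximate Smith's rule, for the objective of weighted completion time.

\newpage\appendix
\section{Omitted proofs from Section \ref{sec:clock}}\label{app:clock}

\subsection{Proof of Claim \ref{claim:insert}}
A job that is still waiting at time $t$ completes no earlier than $t$ plus her load. Since clocks are increasing, her label is at least her bid at time $t$. If another job is started at $t$, then this bid exceeds the label of the started job. Hence, labels increase in the order of execution.

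Let $t$ be the starting time of $i$ in the schedule of $A\cup\{i\}$. Job $i$ has the smallest bid at no earlier decision time, so removing her changes no earlier decision. The two schedules therefore coincide until $t$, and the jobs completed by then have labels smaller than $\lambda$. Every other job of $A$ is waiting at time $t$ in both schedules, and her bid at that time exceeds $\lambda$. So her label exceeds $\lambda$ in both schedules.\qed

\subsection{Proof of Theorem \ref{thm:potential}}
Suppose that job $i$ moves from machine $j$ to machine $j'$, and that her label drops from $\lambda$ to $\lambda'$. By Claim \ref{claim:insert}, the move leaves unchanged the set of labels smaller than $\lambda$ on $j$, as well as the set of labels smaller than $\lambda'$ on $j'$. The other machines are unaffected. Hence, the two states have the same labels below $\lambda'$. The pair $\lambda'$ is a label in the new state but not in the old one, because the only old label with second coordinate $i$ is $\lambda$. The sorted vector of labels therefore decreases lexicographically.\qed

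\subsection{Proof of Theorem \ref{thm:rounds}}
Call a set $F$ of jobs, together with an assignment of these jobs to machines, {\em settled} if the following hold in every state that extends the assignment: each machine runs its jobs from $F$ before all others, and no job of $F$ has a move. The empty set is settled. We show that if $F$ is settled and omits some job, then one more job becomes settled within one round.

Let $t_j$ be the total load of $F$ on machine $j$. Among all jobs $i\notin F$ and all their strategies $j$, choose a pair that minimizes $(f_i(t_j+w_{ij}),i)$, and let $c=t_j+w_{ij}$. Consider any state that extends the assignment of $F$. On a machine $j'$, job $i$ completes no earlier than $t_{j'}+w_{ij'}$. This quantity is at least $c$, since $f_i$ is strictly increasing. If it equals $c$, then $i$ outbids every other job outside $F$ on $j'$ at time $t_{j'}$, and so she completes exactly at time $c$.

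The jobs of $F$ never move. Hence, after her next turn, job $i$ is on a machine $j'$ with $t_{j'}+w_{ij'}=c$. Wherever the remaining jobs go, she runs immediately after the jobs of $F$ and has no move. So $F\cup\{i\}$ is settled. After $n$ rounds, all jobs are settled.\qed

\subsection{Proof of Lemma \ref{lem:outbid}}
Let $S'$ be obtained from $S$ by placing job $i$ on machine $j$; possibly $S'=S$. Since $S$ is an equilibrium, $c_i(S')\geq c_i(S)>t+w_{ij}$. So, in $S'$, job $i$ starts after time $t$. By Claim \ref{claim:insert}, the schedules of machine $j$ in $S$ and $S'$ coincide until she starts. Hence, $t$ is a decision time in both, and the same job $k$ starts at $t$ in both. In $S'$, this job is preferred to $i$, which gives the inequality.\qed

\subsection{Proof of Lemma \ref{lem:residual}}
For a job $i$, let $H_i$ be the maximum cost of a job with a smaller label, or $0$ if there is none. We claim that $c_i(S)\leq H_i+\mu_i$. Choose a machine $j$ with $w_{ij}=\mu_i$. Let $t\leq H_i$ be the last time at which $j$ completes a job with a smaller label than $i$, or $0$ if there is none. If $t+\mu_i<c_i(S)$, then by Lemma \ref{lem:outbid} the machine starts at time $t$ a job $k$ with
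$$f_k(c_k(S))\leq f_i(t+\mu_i)<f_i(c_i(S)).$$
This job has a smaller label than $i$ and completes after $t$, a contradiction. The claim follows.

Now go through the jobs in increasing order of labels, and keep track of the maximum of $x$ and the costs seen so far. This quantity starts at $x$. It increases only at jobs $i$ with $c_i(S)>x$, and then by at most $\mu_i$. Its final value is thus at most $x+M(x)$.\qed

\section{Omitted proofs from Section \ref{sec:mech}}\label{app:mech}

\subsection{Proof of Claim \ref{claim:approx}}
Let $y=t+w_{ij}$. The assumptions give $y-a\geq 2w_{ij}$, $b-y\geq 2w_{ij}$, and $R\mu_i\geq w_{ij}$. Hence $\beta_i(y)\geq w_{ij}$, that is, $f_i(y)\leq t$. It follows that $f_k(t+w_{kj})\leq t$, or equivalently,
$$w_{kj}\leq\beta_k(t+w_{kj}).$$
Suppose that $t+w_{kj}>b$. Since $\beta_k(b)=0$ and $\beta_k$ is $1/2$-Lipschitz, the right-hand side is at most $(t+w_{kj}-b)/2<w_{kj}$, which is impossible. So $t+w_{kj}$ lies in the phase $[a,b]$, and the right-hand side is at most $R\mu_k$.\qed

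\subsection{Proof of Claim \ref{claim:log}}
We adapt the familiar knockout instance for restricted assignment. Let $g=\lfloor\log_2 m\rfloor$, and fix a knockout tournament among $2^g$ machines, with stages $1,\ldots,g$. For every match, create a job that has load $1$ on the two machines of the match and infinite load elsewhere. All minimum loads are $1$, so each clock is determined by the ID. Start with $2^g-1$ IDs. For $q=1,\ldots,g$, give the jobs of stage $q$ the $2^{g-q}$ unused IDs $i$ with the smallest pairs $(f_i(q),i)$.

Place every job on the winner of her match. At time $q-1$, a job of stage $q$ outbids every job of a later stage. Hence, she completes at time $q$. On the loser of her match, which holds one job of each earlier stage, she would also complete at time $q$. So this state is an equilibrium, and its makespan is $g$. Placing every job on the loser of her match gives makespan $1$.\qed

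\section{The power of ordering policies}\label{app:ordering}
A {\em two-parameter ordering mechanism} gives each machine $j$ a strict total order $\prec_j$ on the triples $(w,\mu,i)$, where $0<\mu\leq w<\infty$ and $i$ is an ID. The machine runs its jobs in the order of their triples $(w_{ij},\mu_i,i)$. The orders may depend on $m$ and are otherwise arbitrary. {\sf ShortestFirst}, {\sf LongestFirst}, and the ordering by inefficiency are of this form.

Let $h=\lceil\log_2 m\rceil$ and $R=\sqrt{m/h}$. The mechanism {\sf Discount} runs the jobs of machine $j$ in increasing order of $(w_{ij}-R\mu_i,i)$. It is a two-parameter ordering mechanism. It is also the clock mechanism with $f_i(t)=t-R\mu_i$.

\begin{theorem}\label{thm:ordering}
{\sf Discount} induces potential games and has price of anarchy $O(\sqrt{m\log m})$. Every two-parameter ordering mechanism that induces a potential game on each instance with $m$ machines has price of anarchy $\Omega(\sqrt{m\log m})$.
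\end{theorem}

\subsection{Proving the upper bound}
The potential is given by Theorem \ref{thm:potential}. Let $S$ be an equilibrium, let $x\geq 0$, and let $y=x+(2R+1)T$. Let $J$ be the set of machines $j$ such that $O_j$ contains a job $i$ with $\rho_{ij}\leq R$ and $c_i(S)>y$. Each set $O_j$ has mass at most $T$, so (\ref{eq:inefficient}) gives
$$M(y)\leq |J|T+mT/R.$$

Consider a machine $j\in J$ and such a job $i$. By Lemma \ref{lem:outbid}, at each decision time $t\leq y-T$, the machine starts a job $k$ with $w_{kj}-R\mu_k\leq w_{ij}-R\mu_i\leq 0$. These jobs have inefficiency at most $R$. Those among them that complete after time $x$ cover the interval $[x,y-T]$, whose length is $2RT$. Their mass is therefore at least $2T$, and so $M(x)\geq 2|J|T$. Combining the two bounds, we get
$$M(y)-\frac{2mT}{R}\ \leq\ \frac12\left(M(x)-\frac{2mT}{R}\right).$$
We apply this $h$ times, starting from $M(0)\leq mT$. The residual mass at time $h(2R+1)T$ is then at most $2mT/R+T$. By Lemma \ref{lem:residual}, the makespan is at most
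$$\left(h(2R+1)+\frac{2m}{R}+1\right)T=\left(4\sqrt{mh}+h+1\right)T.$$

\subsection{Finding homogeneous blocks of jobs}
We turn to the lower bound. Fix a two-parameter ordering mechanism that induces potential games, and assume that $m$ is large. The plan is to find jobs of very different sizes that the mechanism compares in a uniform way. The absence of cycles then forces these comparisons to follow a single threshold, and every position of the threshold admits a bad equilibrium.

Let $r=\lceil\sqrt{m/\ln m}\rceil\geq 4$, $\Lambda=m^2$, and $Q=2r\Lambda$. We will use the inefficiencies $1<2<r<2r<\Lambda$, all of which divide $Q$, and the set of pairs
$$\Pi=\{(1,1),\ (2,\Lambda),\ (r,1),\ (r,r),\ (2r,\Lambda)\}.$$

\begin{lemma}\label{lem:blocks}
There are primes $p_1,\ldots,p_{2m}$ with $p_1>Q$ and $p_{s+1}>3\Lambda p_s$, disjoint sets of IDs $I_1,\ldots,I_{2m}$, and truth values $P_j(a,b)$ for all machines $j$ and pairs $(a,b)\in\Pi$, with the following properties. Write $\sigma_s=1/(Qp_s)$. Then $|I_s|\geq m/\sigma_s$ and, for all $s<t$, $x\in I_s$, and $y\in I_t$,
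$$(a\sigma_s,\sigma_s,x)\prec_j(b\sigma_t,\sigma_t,y)\quad\mbox{if and only if}\quad P_j(a,b).$$
\end{lemma}

\begin{proof}
For primes $p,q$ and IDs $x,y$, let $\chi(p,x,q,y)$ be the list of the truth values of
$$\left(\frac{a}{Qp},\frac{1}{Qp},x\right)\prec_j\left(\frac{b}{Qq},\frac{1}{Qq},y\right)$$
over all $j$ and all $(a,b)\in\Pi$. The function $\chi$ takes finitely many values. Fix a non-principal ultrafilter on the primes and another one on the IDs. Taking limits along them, define
$$\chi_1(p,x,q)=\lim_y\chi(p,x,q,y),\quad \chi_2(p,x)=\lim_q\chi_1(p,x,q),\quad \chi_3(p)=\lim_x\chi_2(p,x),\quad P=\lim_p\chi_3(p).$$

We choose the primes and the sets in order, maintaining that $\chi_2(p_s,x)=P$ for all $x\in I_s$. Suppose that those with index $s<t$ have been chosen. Consider the primes $q$ such that $\chi_3(q)=P$ and $\chi_1(p_s,x,q)=P$ for all $s<t$ and $x\in I_s$. They form a finite intersection of members of the ultrafilter, so there are infinitely many of them. Let $p_t$ be a sufficiently large one. For the same reason, infinitely many IDs $y$ satisfy $\chi_2(p_t,y)=P$ and $\chi(p_s,x,p_t,y)=P$ for all $s<t$ and $x\in I_s$. Let $I_t$ consist of $m/\sigma_t$ such IDs that have not been used. The entries of $P$ are the required truth values.
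\end{proof}

A job of {\em block} $s$ is a job with ID in $I_s$ and minimum load $\sigma_s$. Thus, blocks with a smaller index contain larger jobs. Since $|\Pi|=5$, some $m'\geq m/32$ machines have the same truth values, which we denote by $P(a,b)$. On these machines, $P(a,b)$ says that a job with inefficiency $a$ precedes a job of a later block with inefficiency $b$. If $P(a,b)$ is false, the order is the opposite one.

From now on, we use only these $m'$ machines, and all unspecified loads are infinite. Each of the five inefficiencies times $\sigma_s$ is the reciprocal of an integer. So, we can form a group of jobs of block $s$ with such an inefficiency and with any prescribed integer total load. None of our instances takes more than mass $m$ from a block, so there are enough IDs.

\subsection{Using the absence of cycles}

\begin{lemma}\label{lem:threshold}
Let $(a,b),(a',b')\in\Pi$ with $a'<a$. If $P(a,b)$ is true, then so is $P(a',b')$.
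\end{lemma}

\begin{proof}
Assume that $P(a,b)$ is true and $P(a',b')$ is false. We construct a cycle of moves. Let $D=(a-a')\sigma_1$ and $u=b'\sigma_2$. Since $\Lambda\sigma_2<\sigma_1/3$, both $u$ and $b\sigma_2$ are smaller than $D/3$. The ratio $D/u=(a-a')p_2/(b'p_1)$ is not an integer, because the prime $p_1$ divides neither $a-a'$ nor $p_2$. Put $k=\lfloor D/u\rfloor$ and $z=\frac23(k+1)u$. Then $2D/3<z<D$, and we have
\begin{equation}\label{eq:cycle}
ku+a'\sigma_1<a\sigma_1<(k+1)u+a'\sigma_1,\qquad b\sigma_2<z<a\sigma_1,\qquad z<(k+1)u<2z.
\end{equation}

Take three machines $X,Y,Z$. All jobs attain their minimum loads on a fourth machine, which none of them will use. The jobs are as follows.
\begin{itemize}
\item Job $A$, of block $1$, has load $a\sigma_1$ on $X$ and $a'\sigma_1$ on $Z$.
\item There are $k$ jobs of block $2$ that have load $u$ on $Z$ and stay there. Their IDs are the $k$ elements $i\in I_2$ whose triples $(u,\sigma_2,i)$ come first in $\prec_Z$.
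\item Jobs $B$ and $C$ are two further jobs of block $2$, named so that $(z,\sigma_2,B)\prec_Y(z,\sigma_2,C)$. Job $B$ has load $b\sigma_2$ on $X$ and $z$ on $Y$. Job $C$ has load $z$ on $Y$ and $u$ on $Z$.
\end{itemize}
On $X$, job $A$ precedes $B$. On $Y$, job $B$ precedes $C$. On $Z$, the $k$ stationary jobs come first, then $C$, and then $A$. By (\ref{eq:cycle}), the following preferences are all strict.
\begin{itemize}
\item Job $A$ prefers $X$ to $Z$ if $C$ is on $Z$, and prefers $Z$ to $X$ otherwise.
\item Job $B$ prefers $Y$ to $X$ if $A$ is on $X$, and prefers $X$ to $Y$ otherwise.
\item Job $C$ prefers $Z$ to $Y$ if $B$ is on $Y$, and prefers $Y$ to $Z$ otherwise.
\end{itemize}
Writing the machines of $A,B,C$ in this order, we obtain the cycle of moves
$$XXY\to XYY\to ZYY\to ZYZ\to ZXZ\to XXZ\to XXY.$$
This contradicts the assumption that the mechanism induces potential games.
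\end{proof}

\subsection{Constructing the inefficient equilibria}
We distinguish three cases. Together they cover all possibilities, and they complete the proof of Theorem \ref{thm:ordering}.

\medskip\noindent{\bf Case 1: $P(2r,\Lambda)$ is true.}
By Lemma \ref{lem:threshold}, $P(1,1)$, $P(r,1)$, and $P(r,r)$ are true. We build an instance and a state in steps $t=1,2,\ldots$. Initially, all $n_0=m'$ machines are active. Step $t$ is performed if the number $n_{t-1}$ of active machines is at least $r$. It designates $\lceil n_{t-1}/r\rceil$ active machines as {\em leaders}, and attaches each other active machine to a leader as a {\em follower}, with at most $r$ followers per leader.
\begin{itemize}
\item Each leader receives jobs of block $2t-1$ with total load $1$. They can run only there.
\item Each follower receives jobs of block $2t$ with inefficiency $r$ and total load $1$. They can also run on its leader, with inefficiency $1$.
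\end{itemize}
The leaders then become inactive. Let $K\leq m$ be the number of steps. We have $n_t\geq(1-2/r)n_{t-1}\geq e^{-4/r}n_{t-1}$ and $n_K<r$. Hence $K>\frac r4\ln(m'/r)=\Omega(\sqrt{m\log m})$.

Every machine runs its jobs in increasing order of block index. A job placed on a follower in step $t$ therefore completes by time $t$. On the leader, she would wait for all the jobs there, whose total load is $t$. So the state is an equilibrium, and its makespan is $K$. Moving all jobs from the followers to their leaders gives makespan at most $2$. The price of anarchy is at least $K/2$.

\medskip\noindent{\bf Case 2: $P(2r,\Lambda)$ is false and $P(1,1)$ is true.}
Let $K=\lfloor(m'-1)/(2r)\rfloor=\Omega(\sqrt{m\log m})$. Take one {\em hub} and $2rK$ {\em side} machines. For each side machine, create two groups of jobs that can run there and also on the hub, where their inefficiency is $1$. The first group belongs to block $1$ and has inefficiency $2r$ and total load $1$ on the side machine. The second belongs to block $2$ and has inefficiency $\Lambda$ and total load $K$ on the side machine.

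Place all jobs of block $1$ on the hub and all jobs of block $2$ on their side machines. Each of these machines then has load $K$. A job that changed machine would be run last, so this is an equilibrium. In the opposite assignment, each side machine has load $1$ and the hub has load $2rK^2/\Lambda\leq 1$. The price of anarchy is at least $K$.

\medskip\noindent{\bf Case 3: $P(1,1)$ is false.}
By Lemma \ref{lem:threshold}, $P(2,\Lambda)$ is false as well. Take a hub and side machines $1,\ldots,K$, where $K=m'-1$. We create groups $J_1,F_1,J_2,F_2,\ldots,J_K,F_K$ from the blocks $2K,2K-1,\ldots,1$, respectively, so the jobs get larger along this list. The jobs of $J_t$ and $F_t$ can run on the hub, with inefficiency $1$, and on side machine $t$. On that machine, group $J_t$ has inefficiency $\Lambda$ and total load $t-1$, and group $F_t$ has inefficiency $2$ and total load $3$. The hub orders the groups as in the list, and side machine $t$ runs $J_t$ before $F_t$.

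Place $J_t$ on side machine $t$. To place $F_t$, let $\sigma$ be the minimum load of its jobs, so that $|F_t|=3/(2\sigma)$. Create $1/\sigma$ slots on the hub, with completion times $t-1+\sigma,\ t-1+2\sigma,\ldots,t$. Create $1/(2\sigma)$ slots on side machine $t$, with completion times $t-1+2\sigma,\ t-1+4\sigma,\ldots,t$. Go through these slots in non-decreasing order of time, and fill each with the unplaced job of $F_t$ that its machine ranks first. Every job of $F_t$ then completes at the time of her slot.

This state is an equilibrium. Indeed, consider a job of $F_t$. On her other machine, all slots with an earlier time than hers are held by jobs that precede her there, so she cannot complete earlier by moving. A job of $J_t$ completes by time $t-1$. On the hub, she would wait for the jobs from $F_1,\ldots,F_{t-1}$, whose total load there is $t-1$.

The makespan of this equilibrium is $K$. Placing each $F_t$ on its side machine and each $J_t$ on the hub gives makespan at most $\max\{3,K^2/\Lambda\}=3$. The price of anarchy is at least $K/3=\Omega(m)$.\qed

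\newpage
\end{document}
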